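# Radiative and Lepton Mass Effects in the Long Distance Amplitude for $K_L\to\ell^+\ell^-$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the complete order $\alpha$ correction to the unitarity bound for $K_L\to\mu^+\mu^-$. For the rate corrected for inner bremsstrahlung it is $+3.2\%$, about three times the uncertainty usually assigned to it, and gives $\Gamma(\mu^+\mu^-)/\Gamma(\gamma\gamma)\ge1.230(2)\times10^{-5}$. This accounts for two thirds of the excess from which short distance information is extracted. We also derive an exact relation between the leading order electron and muon amplitudes, with a sharp bound on the effect of the unmeasured part of the $K_L\gamma^*\gamma^*$ vertex. Under a weak assumption on that part, the standard model prediction for $B(K_L\to e^+e^-)$ improves from $8.46(37)\times10^{-12}$ to $8.48(22)\times10^{-12}$.

## 1 Introduction

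The decay $K_L\to\mu^+\mu^-$ probes short distance physics only through the small excess of its rate over the unitarity bound. To use it one must know both the bound and the dispersive part of the two-photon amplitude.

We set $M_K=1$. For a lepton of mass $m$ we define
$$r=m^2,\qquad \beta=\sqrt{1-4r},\qquad y=\frac{1-\beta}{1+\beta},\qquad L=-\ln y,\qquad {\cal L}_\ell=\frac L\beta ,$$
so that ${\cal L}_\mu=3.3161$ and ${\cal L}_e=13.7624$. At leading order in QED,
$$R_\ell\equiv\frac{\Gamma(K_L\to\ell^+\ell^-)}{\Gamma(K_L\to\gamma\gamma)}=N_\ell|A_\ell|^2,\qquad N_\ell=2\beta r\Big(\frac\alpha\pi\Big)^2,\qquad A_\ell=A_\ell[F]+\chi_{SD}.\tag1$$
The short distance term $\chi_{SD}$ is the same for both leptons. The long distance term is
$$A_\ell[F]=\frac{2i}{\pi^2}\int d^4k\,\frac{[k^2-(q\cdot k)^2]\;F(k^2,(q-k)^2)}{k^2\,(q-k)^2\,[(p'-k)^2-r]},\tag2$$
where $q$ and $p'$ are the kaon and lepton momenta. The $K_L\gamma^*\gamma^*$ form factor is normalized to $F(0,0)=1$, and we write $f(z)=F(z,0)$.

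The two-photon cut gives ${\rm Im}A_\ell=-\pi{\cal L}_\ell/2$, and hence $R_\mu\ge1.195\times10^{-5}$ [1]. The measured values, as compiled in Ref. [2], are
$$R_\mu=1.250(24)\times10^{-5},\qquad B(K_L\to\gamma\gamma)=5.47(4)\times10^{-4}.\tag3$$

Valencia [3] argued that the unknown behavior of $F$ near 1 GeV prevents a determination of $\chi_{SD}$, and estimated $B(K_L\to e^+e^-)\approx9\times10^{-12}$. Other estimates of Eq. (2) appear in Refs. [4, 5]. The most precise one is the dispersive calculation of Hoferichter, Hoid and Ruiz de Elvira [2]. They find ${\rm Re}A_\mu[F]=-0.16(38)$ and ${\rm Re}A_e[F]=31.68(98)$. With $\chi_{SD}=-1.80(6)$ this gives ${\rm Re}A_\mu=-1.96(39)$ and
$$B(K_L\to\mu^+\mu^-)=7.44^{+0.41}_{-0.34}\times10^{-9},\qquad B(K_L\to e^+e^-)=8.46(37)\times10^{-12}.\tag4$$
These numbers use the sign of the $K_L\to\gamma\gamma$ amplitude favored by large $N_c$ arguments. For the other sign the muon prediction is $6.83^{+0.24}_{-0.17}\times10^{-9}$ [6], corresponding to ${\rm Re}A_\mu=+1.14(39)$.

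These analyses, and the recent Ref. [7], use the absorptive part at leading order in QED. Ref. [8] allows about 1% for the next order. Real radiation was studied in Ref. [9]. The closest calculation to ours is that of Vaško and Novotný [10], who obtained the two-loop amplitude for a pointlike vertex and a single lepton flavor. They call their result for $K_L\to\mu^+\mu^-$ partial, and note that it lacks the graphs with an electron loop.

In this paper we first separate Eq. (2) into an integral over the measured Dalitz region and a Euclidean integral with a positive weight. This fixes $A_e-A_\mu$ with very little information about the region near 1 GeV. We then evaluate all the order $\alpha$ cuts of the muon amplitude, including electron loops and the form factor. Throughout, as in Ref. [2], we neglect $CP$ violation and the three-pion cut in the kaon channel.

## 2 Leading Order in QED

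In the kaon rest frame, let the photons have energies $\frac12\pm\nu$ and momenta $\pm{\bf k}$. Their virtualities are $s_{1,2}=(\frac12\pm\nu)^2-k^2$, where now $k=|{\bf k}|$. For any symmetric function $G(s_1,s_2)$, Eq. (2) becomes
$$A_\ell[G]=-\frac{8i}\pi\int_0^\infty dk\,k^4\int d\nu\int_{-1}^1\frac{d\cos\vartheta}{2}\;\frac{G(s_1,s_2)}{s_1s_2\,(\nu^2-k^2-\frac14+\beta k\cos\vartheta)}.\tag5$$

Inserting hadronic states between the two electromagnetic currents shows that, at fixed $k$, the form factor is singular only at $\frac12\pm\nu=E_n-i0$. These states couple to the vacuum through the current, so $E_n\ge2m_\pi$. Since $M_K<4m_\pi$, no hadronic singularity obstructs the rotation $\nu\to i\omega$. (A related contour deformation is used for $\pi^0\to e^+e^-$ on the lattice [11].)

Let $G$ have this analytic structure, be bounded at large $\nu$, and have a Taylor expansion at the origin with $G(0,0)=0$. The last condition removes the pinch of the two photon poles at $k=\frac12$. The rotation then crosses only the photon poles at $\nu=\pm(\frac12-k+i0)$, for $k<\frac12$. They contribute equally, by Bose symmetry.

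At $\nu=\frac12-k$ we have $s_1=1-2k\equiv z$ and $\partial s_2/\partial\nu=-2k$, and the lepton denominator is $-k(1-\beta\cos\vartheta)$. Adding $4\pi i$ times this residue to the integral along the imaginary axis gives
$$A_\ell[G]={\cal L}_\ell\int_0^1\frac{dz}z(1-z)^2\,G(z+i0,0)-\int d\mu_\ell\;G(\zeta,\zeta^*),\tag6$$
$$d\mu_\ell=\frac8\pi\,\frac{k^3\,dk\,d\omega}{\beta\,|\zeta|^2}\;{\rm artanh}\frac{\beta k}{\frac14+\omega^2+k^2},\qquad \zeta=\tfrac14-\omega^2-k^2+i\omega .$$

Because ${\rm artanh}(\beta x)/\beta$ increases with $\beta$, the difference $d\mu_e-d\mu_\mu$ is a positive measure. At large $Q^2=\omega^2+k^2$ one has
$$d\mu_\ell\to\frac32\frac{dQ^2}{Q^2},\qquad d\mu_e-d\mu_\mu\to\frac53(r_\mu-r_e)\frac{dQ^2}{Q^4}.$$
The difference of the two amplitudes therefore converges for any bounded $G$.

We apply Eq. (6) to $G=F-F_0$, where the auxiliary function $F_0$ has the form proposed in Ref. [4]:
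$$F_0=1+a\,[g(s_1)+g(s_2)]+(2a-1)\,g(s_1)g(s_2),\qquad g(s)=\frac s{V-s}.\tag7$$
Here $V=M_\rho^2=2.4273$, and $a$ is chosen so that $F_0$ has the slope of $F$ at the origin. Then
$$A_\ell[F_0]=A^{00}-2aA^{V0}+(2a-1)A^{VV},$$
where the superscripts are squared masses in the photon propagators. Up to constants independent of $r$,
$$A^{V_1V_2}=\int dx_1dx_2\Big[3\ln\Delta-\frac{(1-4r)t^2}{2\Delta}\Big],\qquad \Delta=x_1V_1+x_2V_2-x_1x_2+t^2r,\tag8$$
with $t=1-x_1-x_2\ge0$. We need the lepton mass dependence of each of the three terms.

The first is the standard pointlike amplitude [2, 5],
$$A^{00}=\frac1\beta\Big[{\rm Li}_2(-y)+\frac{L^2}4+\frac{\pi^2}{12}\Big]+\frac32\ln r-\frac{i\pi}2{\cal L}_\ell+{\rm const}.$$
It gives ${\rm Re}(A^{00}_e-A^{00}_\mu)=28.836$.

In the second we put $x_2=x$ and rescale $t$ by $1-x$. With $\delta=r(1-x)/(V-x)$,
$$-2A^{V0}=\int_0^1dx\,\frac{(1-x)^2}{V-x}\Big[(1-4r)P'(\delta)-\frac{6r}\delta P(\delta)\Big]+{\rm const},$$
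$$P(\delta)=\int_0^1dt\,\ln\Big(1+\frac{\delta t^2}{1-t}\Big)=-\delta\big(\ln\delta+\tfrac12\big)-\delta^2\big(2\ln\delta+\tfrac53\big)-\delta^3\big(5\ln\delta+\tfrac{59}{12}\big)-\dots$$
Here $\delta<0.019$ and $\int_0^1dx\,(1-x)^2/(V-x)=0.15444$. Successive orders in $r_\mu$ give
$$-2(A^{V0}_e-A^{V0}_\mu)=1.6468+0.2318-0.0174-0.0011=1.860 .$$

For the third, Eqs. (6) and (8) give, with $r_e$ neglected and $\Delta_0=\Delta|_{r=0}$,
$$S\equiv A^{VV}_\mu-A^{VV}_e=\int(d\mu_e-d\mu_\mu)\,|g(\zeta)|^2=\int dx_1dx_2\Big[3\ln\frac\Delta{\Delta_0}+\frac{2rt^2}\Delta+\frac{rt^4}{2\Delta_0\Delta}\Big].$$
Every term decreases with $\Delta_0=(1-t)U$, and $V-\frac14\le U\le V$. We use $x/(1+x)\le\ln(1+x)\le x$ and define $j=\int_0^1dt\,t^4/(1-t+rt^2/U)$. Then
$$\Big[\frac{5r}{3U}+\frac{(1-10r)\,rj}{2U^2}\Big]_{U=V}\le S\le\Big[\frac{5r}{3U}+\frac{(1-4r)\,rj}{2U^2}\Big]_{U=V-1/4}.$$
The two values of $j$ are 2.19 and 2.11, so $0.035<S<0.043$.

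Collecting terms, and using $1.860-10.446\times0.15444=0.247$, we obtain
$$A_e-A_\mu=28.836+10.446\Big(I-\frac{i\pi}2\Big)+0.247\,a-(2a-1)S+{\cal E},\tag9$$
$$I=\int_0^1\frac{dz}z(1-z)^2\,[f(z)-1],\qquad {\cal E}=-\int(d\mu_e-d\mu_\mu)(F-F_0).$$
Positivity of the measure bounds the remainder:
$$|{\cal E}|\le\kappa S<0.043\,\kappa,\qquad \kappa=\sup_\zeta\frac{|F-F_0|(\zeta,\zeta^*)}{|g(\zeta)|^2}.\tag{10}$$
The first inequality is saturated by $F-F_0=\pm\kappa\,g(s_1)g(s_2)$.

Lepton mass effects have been obtained before, in expansions in $M_K^2/M_\rho^2$ or for particular form factors [3, 5, 12]. The $1/V$ terms of our result agree with Eq. (20) of Ref. [5]. Equations (9) and (10) need neither an expansion nor a model, and the integral $I$ can be measured in $K_L\to\ell^+\ell^-\gamma$.

The world average of the Dalitz fits with Eq. (7) is $a=1.69(8)$ [2], which gives ${\rm Re}\,I=0.261(12)$. The parameterization of Ref. [13], with $\alpha_{K^*}=-0.205(22)$, also gives 0.261. We add an error of 0.005 for the shape, which is the difference between the two forms when both are fitted to the same data [14].

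The Euclidean integral in Eq. (6) is real, so
$${\rm Im}A_\ell=-{\cal L}_\ell\Big(\frac\pi2-{\rm Im}\,I\Big).\tag{11}$$
Thus the $\pi\pi\gamma$ cut rescales both absorptive parts by the same factor. We take ${\rm Im}\,I=0.002(1)$, which reproduces the values $-5.20$ and $-21.59$ of Ref. [2].

For the unmeasured region we assume $\kappa\le4$. This allows $F$ to differ from $F_0$ by its entire on-shell value at $s_1=s_2=-M_\rho^2$, and by four times that value asymptotically. For comparison, the factorized form $F_0(s_1,0)F_0(0,s_2)$ has $\kappa=0.48$. We find
$${\rm Re}(A_e-A_\mu)=31.89\pm0.15_{\rm Dalitz}\pm0.17_\kappa .\tag{12}$$
The central values of Ref. [2] give 31.84.

We can now predict the electron mode from the better known muon amplitude ${\rm Re}A_\mu=-1.96(39)$. We add its error linearly to the Dalitz error, since they share input, and the other errors in quadrature. This gives ${\rm Re}A_e=29.93(57)$ and
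$$B(K_L\to e^+e^-)=8.48(22)\times10^{-12}.\tag{13}$$
For the other sign of the $K_L\to\gamma\gamma$ amplitude the result is $9.69(24)\times10^{-12}$. Like Eq. (4), these are leading order rates, to be compared with data from which radiative corrections have been removed.

## 3 Beyond Leading Order in QED

From now on $r$, $\beta$, $y$ and $L$ refer to the muon. At relative order $\alpha$ the unitarity relation contains four intermediate states: $\mu^+\mu^-$, $\gamma\gamma$, $e^+e^-\gamma$ and $\mu^+\mu^-\gamma$. Three photons are excluded because a muon pair with $J=0$ is even under $C$. Hadronic vacuum polarization is counted as part of $F$.

The $\mu^+\mu^-$ cut contributes $\phi\,{\rm Re}A_\mu$, where $\phi$ is the elastic phase shift. It disappears when the overall phase is removed, leaving
$${\rm Im}\big(e^{-i\phi}A_\mu\big)={\rm Im}A_\mu^{LO}\,(1+\delta_2+\delta_3).$$
Let $T(z)$ be the amplitude for $\gamma^*(k_1)\gamma(k_2)\to\mu^+\mu^-$ in the pseudoscalar channel, with $k_1^2=z$. Let $T_0$ and $T_1$ be its tree and one-loop terms, and let a bar on them denote the angular average. Then
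$$\delta_2=\frac{{\rm Re}\,\overline T_1(0)}{\overline T_0},\qquad \delta_3=-\frac2\pi\int\frac{dz}z(1-z)^2f(z)\,\frac{{\rm Im}_z\overline T_1(z)}{\overline T_0},\tag{14}$$
where ${\rm Im}_z$ is the lepton pair cut in $z$. The second formula follows by factorizing three-body phase space. One factor $1-z$ comes from phase space and one from the kaon vertex. The small imaginary part of $f$ can be ignored here.

We begin with vacuum polarization. For a lepton of squared mass $r'$,
$${\rm Im}_zT_1=-\frac\alpha3\Big(1+\frac{2r'}z\Big)\sqrt{1-\frac{4r'}z}\;T_0 .$$
The relative change of the absorptive rate is therefore $(\alpha/\pi)(c_e+c_\mu)$, with
$$c_{\ell'}=\frac43\int_{4r'}^1\frac{dz}z(1-z)^2f(z)\Big(1+\frac{2r'}z\Big)\sqrt{1-\frac{4r'}z},$$
$$c_e=\frac43\Big(\ln\frac1{r_e}-\frac{19}6+{\rm Re}\,I\Big)=14.48,\qquad c_\mu=0.71 .\tag{15}$$
The electron term is large for a simple reason. A Dalitz pair of small mass acts as a photon in the intermediate state, but it is not counted in the rate $\Gamma(K_L\to\gamma\gamma)$ that normalizes $R_\mu$.

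For the photonic graphs we use the second order form of the Dirac equation [15]. The muon then has a scalar propagator, a vertex $2\epsilon\cdot p+\sigma(k,\epsilon)$ and a two-photon vertex $2\epsilon_1\cdot\epsilon_2$. It is enough to keep one chirality, for which
$$\sigma(a,b)=\tfrac12[\not\!a,\not\!b]=\boldsymbol\sigma\cdot(a_0{\bf b}-b_0{\bf a}-i\,{\bf a}\times{\bf b}).$$
The muon line carries momentum $p$ in and $p'=p+q$ out. The pseudoscalar projection is $\langle X\rangle=\frac12{\rm tr}[(1+2\boldsymbol\sigma\cdot{\bf p})X]$.

We take ${\bf k}_1$ along the third axis and $\epsilon_{1,2}=(0,1,\pm i,0)/\sqrt2$. The opposite helicities contribute equally, by parity. With this choice $\sigma(k_2,\epsilon_2)=0$ and $\sigma(k_1,\epsilon_1)=z\,\boldsymbol\sigma\cdot\boldsymbol\epsilon_1$.

Define $u=p'_0+p'_3$ and $\bar u=1-u$. Then $p_T^2=u\bar u-r$, and $u$ is uniformly distributed between $(1\mp\beta)/2$. Writing $\sum$ for the sum over $u$ and $\bar u$, the tree amplitude for any $z$ is
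$$T_0=-2+2p_T^2\sum\frac1u=-2r\sum\frac1u,\qquad \overline T_0=-\frac{4rL}\beta .$$

For the two-photon cut we set $z=0$, so that both external photons couple as they do to a scalar. Let $\Pi$ be the covariant momentum in their field, and define
$$\int_l=\int\frac{d^dl}{i\pi^2},\qquad G_l=\frac1{(\Pi+l)^2-r},\qquad {\cal G}=\int_l\frac{G_l}{l^2},\qquad \sigma^\mu=\tfrac12[\not\!l,\gamma^\mu].$$
We obtain $T_1$ by inserting $-\alpha/4\pi$ times the self-energy operator
$$\int_l\frac{(2\Pi+l-\sigma)^\mu\,G_l\,(2\Pi+l+\sigma)_\mu}{l^2}=\{\Pi^2+r,{\cal G}\}-2[\Pi^\mu,[\Pi_\mu,{\cal G}]]+(d-2)\int_lG_l+2\Big[\Pi_\mu,\int_l\frac{\sigma^\mu G_l}{l^2}\Big].\tag{16}$$
The identity follows from $2l\cdot(\Pi+l)=(\Pi+l)^2+l^2-\Pi^2$ and $\sigma^\mu\sigma_\mu=(1-d)l^2$.

To evaluate it we introduce
$$\theta=1-\frac ur,\qquad \lambda=\ln\frac ur,\qquad \Lambda=\frac{\pi^2/6-{\rm Li}_2(\theta)}{1-\theta},\qquad K=-1+\frac{1+\theta}\theta\lambda+2\Lambda .$$
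Let $B(p^2)$ be the scalar photon–muon bubble, with a small photon mass $m_\gamma$. It satisfies
$$b\equiv B(r-u)-B(r)=\frac{(1-\theta)\lambda}\theta,\qquad rB'(r)=\ln\frac m{m_\gamma}-1 .$$
The scalar box $D$, with one photon propagator and three muon denominators $D_{1,2,3}$, is [16]
$$\beta u\,{\rm Re}D=\frac{\pi^2}2+2{\rm Li}_2(y)-2{\rm Li}_2(-y)-2L\ln\frac{\beta u}{m\,m_\gamma}.$$

The squared transverse momentum of the muon in the box equals $(D_2-D_1)(D_3-D_2)-D_2-r$. Using this, the two-photon matrix elements are
$${\cal G}\to-2\sum(rD+b),\qquad [\Pi,[\Pi,{\cal G}]]\to-2r\sum D,\qquad B(\Pi^2)\to B'T_0+2p_T^2\sum\frac b{u^2}.$$
Mass and field renormalization replace the first term of Eq. (16) by $4r[{\cal G}-B(\Pi^2)]$. By the Ward identity this has no one-photon matrix element. The first two terms of Eq. (16) thus give
$$4r\Big[(1-2r)\sum D-B'T_0+2\sum\frac\lambda u\Big].$$

The last term of Eq. (16) contributes in three ways: through the momentum in $\Pi_\mu$, through the field in $\Pi_\mu$, and through reducible graphs. The first contribution contains a piece that cancels the third term of Eq. (16). For each photon ordering, the three remainders are
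$$2K-4p_T^2E_1,\qquad 2(1-2u)K+4p_T^2(2E_3-E_2),\qquad -\frac{8r}up_T^2E_2,$$
where
$$E_{1,2,3}=\int_0^1dx\int_0^1d\xi\;\frac{\{(1-x)^2,\;x(1-x),\;\xi x(1-x)\}}{xr+(1-x)\xi u}.$$
These integrals obey
$$E_1+E_2=-\frac\lambda{r\theta},\qquad 2r\theta E_2=1+b,\qquad 2u(E_3-E_2)=1-K,$$
so the three remainders add up to $4rK/u$. Altogether,
$$T_1(0)=-\frac{\alpha r}\pi\sum\frac1u\Big[(1-2r)\,uD+2rB'+2\lambda+K\Big].\tag{17}$$

The angular average is elementary, because
$$\int\frac{du}u\Big(\frac\lambda\theta+2\Lambda\Big)=-2\Lambda-\frac{\lambda^2}2-{\rm Li}_2(\theta).$$
We combine it with the standard factor for the emission of a photon of energy below $\varepsilon M_K/2$,
$$\delta_s=\frac\alpha\pi\Big\{2(\Omega-1)\ln\frac\varepsilon{m_\gamma}+\frac L\beta-\frac{1+\beta^2}{2\beta}\Big[2{\rm Li}_2(1-y)+\frac{L^2}2\Big]\Big\},\qquad \Omega=\frac{1+\beta^2}{2\beta}L .$$
The photon mass cancels, and $2\delta_2+\delta_s=(\alpha/\pi)[2(\Omega-1)\ln\varepsilon+c_2]$ with
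$$c_2=\frac{1+\beta^2}{2\beta}\Big[\frac{\pi^2-L^2}2+2{\rm Li}_2(y)-2{\rm Li}_2(-y)-2{\rm Li}_2(1-y)-2L\ln\beta\Big]+\frac L\beta-3+\frac{\beta(\pi^2+L^2)}{2L}=1.50 .\tag{18}$$

It remains to calculate the $\mu^+\mu^-\gamma$ cut of the photonic graphs. The cut muons have momenta $\ell_1=p+l$ and $\ell_2=\ell_1+k_1$. The real photon is absorbed on the outgoing side; the other side gives the same result by charge conjugation. Define
$$w=(\ell_2)_0+(\ell_2)_3,\qquad \bar w=1-w,\qquad v=\boldsymbol\ell_T\cdot{\bf p}_T .$$
On the cut,
$$\ell_T^2=zw\bar w-r,\qquad D_3=(1-z)w,\qquad -l^2=u\bar w+zw\bar u-2r-2v .$$

Let $e$ be $\epsilon_2$ shifted by a multiple of $k_2$ so that $e\cdot p'=0$. Let $\Gamma=2\epsilon_1\cdot\ell_1+z\,\boldsymbol\sigma\cdot\boldsymbol\epsilon_1$ be the vertex of the virtual photon. The three graphs then combine into the numerator
$$4r\,n=\frac{2e\cdot l}{D_3}\big\langle(2p'^\mu+\gamma^\mu\!\not\!l\,)\,\Gamma\,(2p_\mu+\not\!l\,\gamma_\mu)\big\rangle-2\big\langle\Gamma\,(2e\cdot p+\not\!l\not\!e)\big\rangle .$$
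The first trace is $4\,\epsilon_1\cdot\ell_1\,[D_3-(1-2r)(1-z)]$. Up to terms odd in the azimuth $\varphi$, we have $2(e\cdot l)(\epsilon_1\cdot\ell_1)=\ell_T^2-wv/u$, and the second trace is
$$2\Big[\frac{(\bar w+r)v}u+(\ell_T^2-z\bar w)\Big(1-\frac ru\Big)+zr\Big].$$
Therefore
$$n=\frac{1-2r}w+z(1-2w)-\frac{z\bar w^2+r+3v}u,\qquad {\rm Im}_zT_1=2\alpha r\int dw\,\frac{d\varphi}{2\pi}\,\frac n{-l^2},\tag{19}$$
where the second formula holds under the angular average.

Eliminating $v$ in favor of $l^2$ gives
$$n=-\frac{3l^2}{2u}+\frac{1-2r}w-\frac{z-2r-\frac12zw+zw^2}u+z-\frac32+\frac{3-z}2\,w .$$
The azimuthal average of $-1/l^2$ is ${\cal R}^{-1/2}$, with
$${\cal R}=(u\bar w-zw\bar u)^2-4r(u-w)(u-zw).$$
Let $\beta_z$, $L_z$ and $\Omega_z$ denote $\beta$, $L$ and $\Omega$ with $r\to r/z$, and let $H=\ln[(\beta+\beta_z)/(\beta-\beta_z)]$. Since ${\cal R}$ is quadratic in each variable, direct integration gives
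$$\int\frac{dw}{w\sqrt{\cal R}}=\frac{2H}{u\beta},\qquad \int\frac{du}{u\sqrt{\cal R}}=\frac{2H}{wz\beta_z},\qquad \int\frac{du}{\sqrt{\cal R}}=\frac1{m\sinh\eta}\ln\frac{\sinh(L/4+\eta/2)}{\sinh(L/4-\eta/2)},$$
where $2m\cosh\eta=1-(1-z)w$. Integrating the last expression between $\eta=\frac12(L_z\pm\ln z)$, we get
$$\int\frac{du\,dw}{\sqrt{\cal R}}=\frac{2J_0}{1-z},\qquad \int\frac{w\,du\,dw}{\sqrt{\cal R}}=\frac{2(J_0-J_1)}{(1-z)^2},$$
$$J_0=\frac{LL_z}2-\int_{4r}^z\frac{dz'}{z'}H(z'),\qquad J_1=(1-z)H+\frac{1+z}2\beta_zL-\beta L_z .$$
Here $J_0$ follows by differentiating with respect to $z$, and $J_1$ by an integration by parts.

This cut therefore changes the absorptive rate by the relative amount $(\alpha/\pi)c_3$, with
$$c_3=\frac2L\int_{4r}^1\frac{dz}z\,f(z)\,W(z),\tag{20}$$
$$W=(1-z)^2\Big[2H(\Omega-\Omega_z)+\frac32L\beta_z\Big]+2z(2-z)J_0-(3-z)J_1 .$$
Since $dz/z=\beta_z\,dL_z$, and $\beta_zW$ vanishes quadratically at both ends, the trapezoidal rule in $L_z$ converges quickly:

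| $6L_z/L$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $z$ | 0.192 | 0.229 | 0.303 | 0.430 | 0.644 |
| $\beta_zW$ | 0.346 | 1.079 | 1.559 | 1.339 | 0.539 |
| $f=1+1.69\,g$ | 1.145 | 1.176 | 1.241 | 1.364 | 1.610 |

The result is $c_3=2.10$. The value of $c_\mu$ in Eq. (15) was obtained with the same points.

Besides the cancellation of $m_\gamma$, the calculation passes four checks:

- In Eqs. (17) and (19), all terms of the amplitude without a factor $r$ cancel, as helicity conservation requires.
- At $z=4r$, ordinary Dirac traces give $n=2(1-2r)-2r/u$, in agreement with Eq. (19).
- For $\beta\to0$ we find $c_2\to\pi^2/2\beta-5+\pi^2/4$. This is the Coulomb term plus the known correction to parapositronium decay [17].
- For $L\to\infty$ we find $c_2\to-L^2/2$ and $c_3\to2L^2/3$. Their sum, $L^2/6$, is the value implied by the non-Sudakov double logarithm of Ref. [18].

Adding Eqs. (15), (18) and (20) before rounding gives the unitarity bound for the rate with a photon energy cut. Up to terms that vanish with $\varepsilon$,
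$$R_\mu(\varepsilon)\ge N_\mu{\cal L}_\mu^2\Big(\frac\pi2-{\rm Im}\,I\Big)^2\Big[1+\frac\alpha\pi\big(4.034\ln\varepsilon+18.78(5)\big)\Big].\tag{21}$$
The form factor enters only for $0<z<1$, where it is measured. In particular, Eq. (21) does not depend on $\kappa$.

To compare with experiment, we take Eq. (3) to be corrected for inner bremsstrahlung with the spectrum of a pointlike pseudoscalar [19]. This adds to the square bracket
$$\frac\alpha\pi\int_{4r}^{1-\varepsilon}dz\,\frac{(1+z^2-4r)L_z-2z\beta_z}{\beta\,(1-z)}=\frac\alpha\pi\big(-4.034\ln\varepsilon-4.99\big).$$
The total correction is $13.79\,\alpha/\pi=3.20\%$. Electron loops give $+3.36\%$, muon loops $+0.17\%$ and photonic terms $-0.32\%$. We arrive at
$$R_\mu=1.230(2)\times10^{-5}+N_\mu X^2,\qquad X={\rm Re}A_\mu+O(\alpha),\tag{22}$$
with $N_\mu=4.405\times10^{-7}$. The error combines that of ${\rm Im}\,I$ with an estimate of $0.1\%$ for order $\alpha^2$. We have not calculated the order $\alpha$ term in $X$. It does not affect the bound, and we expect it to be well below the hadronic error of 0.38.

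The table below shows the consequences. The limits on $|X|$ are one-sided Gaussian limits on $X^2$. Each discrepancy is $\sqrt{\chi^2_{\min}}$ for a single $X$ fitted to Eq. (3) and to the standard model value.

| | Leading order | With order $\alpha$ |
|---|---|---|
| Bound on $10^5R_\mu$, including $\pi\pi\gamma$ | 1.192 | 1.230(2) |
| $X^2$ from experiment | 1.32(54) | 0.45(54) |
| Limit on $\lvert X\rvert$ at 90% CL | 1.42 | 1.07 |
| $10^9B(\mu^+\mu^-)$ for $X=-1.96(39)$ | $7.44^{+0.41}_{-0.34}$ | $7.65^{+0.41}_{-0.34}$ |
| Discrepancy with experiment | $1.8\sigma$ | $2.6\sigma$ |
| $10^9B(\mu^+\mu^-)$ for $X=+1.14(39)$ | $6.83^{+0.24}_{-0.17}$ | $7.04^{+0.24}_{-0.17}$ |
| Discrepancy with experiment | $0.0\sigma$ | $0.9\sigma$ |

Through Eq. (12), the limit $|X|<1.07$ confines the leading order $B(K_L\to e^+e^-)$ to $(8.8\text{–}9.7)\times10^{-12}$, with an error of about $0.1\times10^{-12}$ on each end. This range holds for any lepton-universal value of $\chi_{SD}$.

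We have not re-examined how the individual experiments treated radiation, and the comparison depends on this. If a published rate is instead defined with a photon energy cut, Eq. (21) should be used directly. For $E_\gamma<10$ MeV, for example, the correction is $+1.4\%$.

## 4 Conclusions

We have obtained the unitarity bound for $K_L\to\mu^+\mu^-$ through order $\alpha$, using only QED and measured properties of the kaon. The correction is dominated by the $e^+e^-\gamma$ intermediate state. For a rate corrected for inner bremsstrahlung it is larger than the present experimental error. It lowers the squared dispersive amplitude inferred from data from $1.32(54)$ to $0.45(54)$. It also raises the standard model branching ratio by $0.21\times10^{-9}$, so that the prediction with the large $N_c$ sign lies $2.6\sigma$ from the measurement.

We have also shown that the difference of the electron and muon amplitudes is fixed by the Dalitz form factor, up to a remainder smaller than $0.043\,\kappa$. For $\kappa\le4$ this reduces the uncertainty of the leading order prediction for $K_L\to e^+e^-$ from $4.4\%$ to $2.6\%$.

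We have not reduced the hadronic uncertainty of ${\rm Re}A_\mu$ itself, which is the difficulty emphasized in Ref. [3]. Equation (6) shows that the Dalitz integral contributes only $\pm0.04$ to it. The rest lies in a Euclidean integral with a known positive weight and no $\pi\pi\gamma$ cut, which is a natural target for lattice QCD.

## References

1. L. M. Sehgal, Phys. Rev. 183 (1969) 1511; B. R. Martin, E. de Rafael and J. Smith, Phys. Rev. D2 (1970) 179.
2. M. Hoferichter, B.-L. Hoid and J. Ruiz de Elvira, JHEP 04 (2024) 071, arXiv:2310.17689; see also arXiv:2312.00520.
3. G. Valencia, hep-ph/9711377.
4. G. D'Ambrosio, G. Isidori and J. Portolés, hep-ph/9708326.
5. G. Isidori and R. Unterdorfer, JHEP 01 (2004) 009, hep-ph/0311084. See also D. Gómez Dumm and A. Pich, Phys. Rev. Lett. 80 (1998) 4633.
6. T. Kitahara, arXiv:2605.01744; G. D'Ambrosio et al., JHEP 09 (2025) 190, arXiv:2507.13445.
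7. G. D'Ambrosio and L. Di Luzio, arXiv:2611.34856.
8. A. Dery, M. Ghosh, Y. Grossman, T. Kitahara and S. Schacht, JHEP 03 (2023) 014, arXiv:2211.03804.
9. D. A. Dicus and W. W. Repko, hep-ph/9901227.
10. P. Vaško and J. Novotný, JHEP 10 (2011) 122, arXiv:1106.5956.
11. N. Christ, X. Feng, L. Jin, C. Tu and Y. Zhao, Phys. Rev. Lett. 130 (2023) 191901.
12. A. E. Dorokhov, M. A. Ivanov and S. G. Kovalenko, arXiv:0903.4249; P. Masjuan and P. Sánchez-Puertas, JHEP 08 (2016) 108, arXiv:1512.09292.
13. L. Bergström, E. Massó and P. Singer, Phys. Lett. B131 (1983) 229.
14. E. Abouzaid et al. (KTeV), Phys. Rev. Lett. 99 (2007) 051804, hep-ex/0702039.
15. R. P. Feynman and M. Gell-Mann, Phys. Rev. 109 (1958) 193; A. G. Morgan, Phys. Lett. B351 (1995) 249.
16. W. Beenakker and A. Denner, Nucl. Phys. B338 (1990) 349.
17. I. Harris and L. M. Brown, Phys. Rev. 105 (1957) 1656.
18. T. Liu and A. A. Penin, Phys. Rev. Lett. 119 (2017) 262001.
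19. L. Bergström, Z. Phys. C20 (1983) 135.
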